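# Minimax rates for the stationary density of an additive fractional SDE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax rate of pointwise estimation of the stationary density of an additive fractional SDE, observed continuously or at high frequency. The result covers every Hurst index, every dimension and every anisotropic Hölder smoothness. The upper bound rests on a new concentration inequality, which also yields a data-driven estimator that is optimal up to logarithms.

*AMS classification*: 60G22, 60H10, 62G07, 62M09.

## 1 Introduction

Let $X$ be the stationary $\mathbb R^d$-valued solution of
$$dX_t=b(X_t)\,dt+\sigma\,dB_t,\tag{1}$$
where $B$ is a fractional Brownian motion with Hurst index $H\in(0,1)$, $\sigma$ is an invertible matrix and $b$ is unknown. We estimate the density $f$ of $X_0$ at a point $x_0$. The data are either $X_\Delta,\dots,X_{n\Delta}$, with $T=n\Delta$, or the whole path on $[0,T]$. The density has Hölder smoothness $\mathbf s=(s_1,\dots,s_d)$, and coordinates are numbered so that $s_1\le\dots\le s_d$. Put $1/\bar s=\sum_i1/s_i$ and $\beta_H=\min(1,2-2H)$.

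It has long been known that irregular paths make density estimation easier, see Castellana and Leadbetter (1986), Bosq (1997) and Blanke (2003). For multivariate diffusions ($H=1/2$), Dalalyan and Reiss (2007) and Strauch (2018) obtained rates in which $d-2$ replaces $d$. Amorino and Gloter (2021) found the anisotropic minimax rates.

For $H\ne1/2$, Bertin, Klutchnikoff, Panloup and Varvenne (2020), hereafter BKPV, obtained the rate $T^{-\beta_H/(2+2/\bar s+2/s_1)}$ for contractive drifts. The best rates we know of are those of Amorino, Nualart, Panloup and Sieber (2026), hereafter ANPS, who allow weak repulsion on a compact set. Their exponent is $\beta_H/(2+2/\bar s)$, with an arbitrarily small loss if $H>1/2$. For $H<1/2$ and continuous observation they also obtain
$$\min\Big\{\frac1{2+a/(d\bar s)},\ \frac{1-H}{1+1/\bar s}-\varepsilon\Big\},\qquad a=\max\Big\{2d-\frac1H,\frac{4d}{5-2H}\Big\}.$$
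They state the minimax lower bound as an open problem, and suggest the rate $T^{-\beta_H/2}$ for infinitely smooth densities.

We improve these rates and prove the matching lower bound. Set
$$s_i^*=s_i\vee\frac1H,\qquad m=\Big\lceil\frac1H\Big\rceil,\qquad \omega_0=\sum_{i=1}^d\frac1{s_i^*},\qquad 
\omega=\frac{m-1/H}{s_m^*}+\sum_{i>m}\frac1{s_i^*},$$
with $\omega=0$ if $d<m$. Let $\iota=1$ if $1/H=m=d$, or if $1/H=m<d$ and $s_m^*<s^*_{m+1}$. Let $\iota=0$ otherwise. **The minimax rate under continuous observation is**
$$\phi_T=T^{-\beta_H/2}\vee\Big(\frac{(\log T)^\iota}{T}\Big)^{\frac1{2+\omega}}.\tag{2}$$
In the isotropic case with $d>1/H$, the second term is $T^{-s^*/(2s^*+d-1/H)}$. Discrete observations give the upper bound $\phi_T+n^{-1/(2+\omega_0)}$. Here are some exponents of $1/T$, for continuous or sufficiently frequent observation.

| $d$ | $H$ | $s_i$ | BKPV | ANPS | minimax |
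|---|---|---|---|---|---|
| 1 | 3/4 | 2 | 1/8 | $1/6-\varepsilon$ | 1/4 |
| 3 | 1/4 | 2 | 1/6 | $3/10-\varepsilon$ | 1/2 |
| 5 | 1/3 | 4 | 1/5 | 4/15 | 2/5 |

In the earlier variance bounds, the long-memory term is multiplied by a negative power of the bandwidth. We show that this term can be bounded independently of the bandwidth. For the lower bound, the obstacle is that no Fokker–Planck equation links $f$ to $b$. We replace it with an exact formula for $f$, valid for rank-one perturbations of a linear drift.

Section 2 contains the model and the concentration inequality. Sections 3 and 4 set out the statistical framework and the estimators, and Section 5 the results. Sections 6 and 7 contain the proofs.

## 2 Model and probabilistic background

### 2.1 Model

We use the representation
$$B_t=c_H\int_{\mathbb R}\big((t-z)_+^{H-1/2}-(-z)_+^{H-1/2}\big)\,dW_z,$$
where $W$ is a two-sided Brownian motion. The increments of $W$ before time $t$ generate $\mathcal F_t$. Fix $\alpha,L,L_0>0$ and $R,\lambda\ge0$.

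**(H₁)** $\langle b(x)-b(y),x-y\rangle$ is at most $-\alpha|x-y|^2$ if $|x|,|y|\ge R$, and at most $\lambda|x-y|^2$ otherwise.

**(H₂)** $b$ is $L$-Lipschitz and $|b(x_0)|\le L_0$.

**(H₃)** $\sigma$ is invertible.

Throughout, $p\ge2$ is fixed and $\lambda\le\Lambda$, where $\Lambda=\Lambda(p,d,H,\sigma,\alpha,R,L)\in(0,\alpha]$ is given by Lemma 2. For $R=0$ this is no restriction, and the setting is that of BKPV. For $R>0$ it is that of ANPS, who also require $\lambda$ to be small; we do not compare the two thresholds.

We write $\mathcal B$ for this class of drifts. A stationary solution $(X_t)_{t\in\mathbb R}$ exists by Hairer (2005), see also ANPS, Proposition 1. Constants $c,C>0$ depend only on the fixed parameters, and never on $b\in\mathcal B$, $T$, $n$ or a bandwidth.

**Proposition 1.** *For $b\in\mathcal B$, $X_0$ has a bounded continuous density $f=f_b$. Moreover $f=\sum_{j\ge0}u_j$, where $\|\partial^\beta u_j\|_\infty\le C_\beta2^{-j(1-H|\beta|)}$ for every multi-index $\beta$.*

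Thus $f$ always has Hölder–Zygmund smoothness $1/H$, which explains the definition of $s_i^*$.

### 2.2 Concentration inequalities for the stationary solution

Let $T\ge3$. For discrete data put $\nu=\Delta\sum_{k=1}^n\delta_{k\Delta}$, where $\Delta$ is at most a fixed constant. For continuous data let $\nu$ be Lebesgue measure on $[0,T]$, and put $\Delta=0$, $n=\infty$. For $h\in(0,1]^d$ define $\Pi(h)=\prod_ih_i$, $Q_h=\prod_i[-h_i,h_i]$ and
$$V(h)=\int_0^1\prod_{i=1}^d\frac1{h_i\vee t^H}\,dt,\qquad V_\Delta(h)=V(h)+\frac{\Delta}{\Pi(h)}.$$

**Theorem 1.** *Let $b\in\mathcal B$, and let $g$ be continuous with $|g|\le\Pi(h)^{-1}\mathbf 1_{x_0+Q_h}$. Then*
$$\frac1T\int\big(g(X_t)-\mathbf Eg(X_t)\big)\nu(dt)=S+G,$$
*where, for all $u>0$,*
$$\mathbf P\Big(|S|>C\sqrt{\frac{uV_\Delta(h)}T}+C\frac{uV_\Delta(h)}T\Big)\le4e^{-u},\qquad \|G\|_p\le CT^{-\beta_H/2}.$$
*If $R=0$, then also $\mathbf P(|G|>C\sqrt u\,T^{-\beta_H/2})\le2e^{-u}$.*

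## 3 Minimax and adaptive framework

Let $l_i$ be the largest integer smaller than $s_i$. The Hölder ball $\Sigma_d(\mathbf s,\mathbf L)$ consists of the functions $f$ such that, for every $i$ and $t$,
$$\max_{k\le l_i}\|\partial_i^kf\|_\infty\le L_i,\qquad \|\partial_i^{l_i}f(\cdot+te_i)-\partial_i^{l_i}f\|_\infty\le L_i|t|^{s_i-l_i}.$$
Put $\mathcal B(\mathbf s,\mathbf L)=\{b\in\mathcal B:f_b\in\Sigma_d(\mathbf s,\mathbf L)\}$. The risk of an estimator $\tilde f$ of $f_b(x_0)$ is
$$\mathcal R(\tilde f,b)=\|\tilde f-f_b(x_0)\|_p .$$
The minimax rate is the order of $\inf_{\tilde f}\sup_{b\in\mathcal B(\mathbf s,\mathbf L)}\mathcal R(\tilde f,b)$. An adaptive estimator may not depend on $(\mathbf s,\mathbf L)$. The index $H$ is treated as known.

## 4 Estimation procedure

### 4.1 Kernel density estimators

Let $K$ be continuous and supported in $[-1,1]$, with $\int K=1$ and $\int x^kK(x)\,dx=0$ for $1\le k\le N$. We assume $N\ge s_d^*$. Define
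$$\hat f_h=\frac1T\int K_h(x_0-X_t)\,\nu(dt),\qquad K_h(x)=\prod_ih_i^{-1}K(x_i/h_i).$$

### 4.2 Bandwidth selection

Like BKPV, we use the method of Goldenshluger and Lepski (2011), but with a different majorant. Let $\mathcal H=\{e^{-l}:l\in\mathbb Z,\ 0\le l\le\log T\}^d$. For a parameter $\mathfrak K>0$, put
$$M(h)=\mathfrak K\Big(\sqrt{\frac{V_\Delta(h)\log T}T}+\frac{V_\Delta(h)\log T}T\Big),\qquad A(h)=\max_{h'\in\mathcal H}\big(|\hat f_{h\vee h'}-\hat f_{h'}|-2M(h')\big)_+ .$$
Let $\hat h$ minimize $A+2M$ over $\mathcal H$, and set $\hat f=\hat f_{\hat h}$.

## 5 Results

### 5.1 Properties of the kernel estimators

**Proposition 2.** *For $b\in\mathcal B(\mathbf s,\mathbf L)$ and $h\in(0,1]^d$,*
$$E_h:=|\mathbf E\hat f_h-f(x_0)|\vee\sup_{h'\in(0,1]^d}|\mathbf E\hat f_{h\vee h'}-\mathbf E\hat f_{h'}|\le C\sum_ih_i^{s_i^*}.$$

**Theorem 2.** *Let $\varepsilon=((\log T)^\iota/T)^{1/(2+\omega)}\vee n^{-1/(2+\omega_0)}$ and $h_i=\varepsilon^{1/s_i^*}$. Then*
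$$\sup_{b\in\mathcal B(\mathbf s,\mathbf L)}\mathcal R(\hat f_h,b)\le C\big(\phi_T+n^{-1/(2+\omega_0)}\big).$$

**Remark 1.** ▷ Since $\omega\le\omega_0\le1/\bar s$ and $n\ge cT$, the exponent is strictly larger than $\beta_H/(2+2/\bar s)$, whatever the sampling step. Since $\omega\le(d-1/H)_+/(d\bar s)<a/(d\bar s)$, the refined continuous-time exponent of ANPS is strictly improved as well.

▷ If $Hd<1$, in particular if $d=1$, then $\phi_T=T^{-\beta_H/2}$ for every $\mathbf s$.

### 5.2 Lower bound

**Theorem 3.** *Assume that, for some $\kappa\in(\alpha,L)$, the Gaussian stationary density of the drift $-\kappa x$ belongs to $\Sigma_d(\mathbf s,\mathbf L/2)$. Then, for $T$ large enough,*
$$\inf_{\tilde f}\sup_{b\in\mathcal B(\mathbf s,\mathbf L)}\mathbf P_b\big(|\tilde f-f_b(x_0)|\ge c\,\phi_T\big)\ge c,$$
*where the infimum is over all measurable functions of $(X_t)_{0\le t\le T}$.*

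**Remark 2.** ▷ The assumption holds if $L>\alpha$ and the $L_i$ are large enough. Some such condition is needed for the class to be nonempty.

▷ By Theorems 2 and 3, $\phi_T$ is the minimax rate for continuous data. It is also the minimax rate for discrete data when $n\ge c\,\phi_T^{-(2+\omega_0)}$. This allows a fixed step if $\beta_H(2+\omega_0)\le2$, for example if $d=1$ and $H\ge(\sqrt5-1)/2$.

▷ For sparser sampling, the term $n^{-1/(2+\omega_0)}$ dominates. It is the classical rate for $n$ independent observations and smoothness $\mathbf s^*$. We do not prove that it is optimal in the present model.

### 5.3 Properties of the data-driven procedure

**Theorem 4.** *There is $\mathfrak K_0$, independent of $(\mathbf s,\mathbf L)$, such that for fixed $\mathfrak K\ge\mathfrak K_0$ and all $b\in\mathcal B$,*
$$\mathcal R(\hat f,b)\le C\min_{h\in\mathcal H}\big(E_h+M(h)\big)+C(\log T)^{d/p}T^{-\beta_H/2}.$$
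*Consequently, whenever $s_d^*\le N$ and $T$ is large,*
$$\sup_{b\in\mathcal B(\mathbf s,\mathbf L)}\mathcal R(\hat f,b)\le C\Big[\frac{(\log T)^{d/p}}{T^{\beta_H/2}}+\Big(\frac{(\log T)^{1+\iota}}T\Big)^{\frac1{2+\omega}}+\Big(\frac{\log T}n\Big)^{\frac1{2+\omega_0}}\Big].$$

## 6 On concentration inequalities in the stationary regime

### 6.1 Plan of the proof of Theorem 1 and preliminary lemmas

Let $\tau=\min(1/2,1/(8L))$ and $I_j=(j\tau,(j+1)\tau]$. For $t\in I_j$ put $G_t=\mathbf E[g(X_t)\mid\mathcal F_{(j-1)\tau}]$. We take
$$S=\frac1T\int(g(X_t)-G_t)\,\nu(dt),\qquad G=\frac1T\int(G_t-\mathbf EG_t)\,\nu(dt).$$
Wu and Mielniczuk (2002) used a splitting of this kind for linear processes. In Part 1 we treat $S$ as a sum of two martingales. In Part 2 we bound the Malliavin derivative of $G$ in terms of $\|g\|_{L^1}$ alone.

We will need the approximations
$$X^a_t=\int_{-a}^tb(X_z^a)\,dz+c_H\sigma\int_{-a}^t(t-z)^{H-1/2}dW_z,\qquad t\ge-a .$$
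The next lemma applies to $X^a$. It also applies to $X$, which Lemma 2 shows to be adapted. Li, Panloup and Sieber (2022) proved related density bounds by Girsanov's theorem.

**Lemma 1.** *Let $0<t-s\le2\tau$ and $\xi=(W_t-W_s)/\sqrt{t-s}$. Let $\mathcal G\supset\mathcal F_s$ be generated by the Wiener integrals orthogonal to $\xi$. Then $X_t=\Phi(\xi)$ for a $\mathcal G$-measurable map $\Phi$ satisfying*
$$c(t-s)^H|y-y'|\le|\Phi(y)-\Phi(y')|\le C(t-s)^H|y-y'|.$$
*Consequently, for $k\ge0$ and measurable $g\geq 0$,*
$$\mathbf E[(1+|\xi|)^kg(X_t)\mid\mathcal G]\le\frac{C_k}{(t-s)^{Hd}}\int g(x)\exp\Big(-\frac{c|x-\Phi(0)|^2}{(t-s)^{2H}}\Big)dx.\tag{3}$$

*Proof.* For $r\in[s,t]$, the integral $\int_s^r(r-z)^{H-1/2}dW_z$ is the sum of a $\mathcal G$-measurable term and $\frac{(r-s)^{H+1/2}}{(H+1/2)\sqrt{t-s}}\xi$. Let $D_r$ be the difference of the solutions corresponding to $\xi=y$ and $\xi=y'$, and put $w=\frac{c_H}{H+1/2}(t-s)^H\sigma(y-y')$. Since $L(t-s)\le1/4$, we have $\sup|D|\le|w|+\frac14\sup|D|$. Hence $|D_t-w|\le\frac14\sup|D|\le|w|/3$, which proves the first claim.

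For (3), use the independence of $\xi$ and $\mathcal G$, the bound $(1+|y|)^ke^{-|y|^2/2}\le C_ke^{-|y|^2/4}$, and the change of variables $x=\Phi(y)$. ∎

Let $\mu(x)=\lambda$ if $|x|<10R$, and $\mu(x)=-\alpha/2$ otherwise. For $\lambda\le\alpha$ we have
$$\langle b(x)-b(y),x-y\rangle\le\mu(x)|x-y|^2\qquad\text{for all }x,y.\tag{4}$$
Indeed, if $|x|\ge9R$ and $|y|<R$, cut $[x,y]$ at the point $z$ of norm $R$. Then $|z-y|\le|x-y|/4$, and (H₁) applied to both pieces gives the bound $-\frac\alpha2|x-y|^2$. Because of the margin between $9R$ and $10R$, (4) also holds for sufficiently fine mollifications of $b$.

The next lemma uses the idea of contraction on average, as in Li and Sieber (2022).

**Lemma 2.** *There is $\Lambda\in(0,\alpha]$ such that, for $\lambda\le\Lambda$, the variables $\mathcal E_{s,t}=\exp\int_s^t\mu(X^a_r)\,dr$ satisfy $\|\mathcal E_{s,t}\|_p\le Ce^{-c(t-s)}$. Moreover $X^a_t\to X_t$ in probability as $a\to\infty$, and $\mathbf E|X_0|^k\le C_k$ for all $k$.*

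*Proof.* Let $r\in[s+\tau/2,s+\tau]$ and apply Lemma 1 on $[s,r]$. The set $\{|\Phi|<10R\}$ has bounded diameter, so its Gaussian measure is at most $1-c$. Hence the fraction $O$ of $[s,s+\tau]$ during which $|X^a|\ge10R$ satisfies $\mathbf E[O\mid\mathcal F_s]\ge c$. By convexity,
$$\mathcal E_{s,s+\tau}^p\le e^{p\lambda\tau}\big(1-(1-e^{-p\alpha\tau/2})O\big).$$
For small $\Lambda$, the conditional expectation of the right side is at most a constant smaller than 1. Iterating gives the first claim.

For $t\ge1-a$, the difference $D=X-X^a$ solves $D'=b(X)-b(X^a)+k$, where
$$k_t=c_H(H-\tfrac12)\sigma\int_{-\infty}^{-a}(t-z)^{H-3/2}dW_z,\qquad\|k_t\|_2\le C(t+a)^{H-1}.$$
By (4), $|D_t|\le\mathcal E_{1-a,t}|D_{1-a}|+\int_{1-a}^t\mathcal E_{z,t}|k_z|\,dz$. The family $(D_{1-a})_a$ is tight, so the first term tends to 0 in probability. The second tends to 0 in $L^1$ by Cauchy–Schwarz.

Finally, (4) and its symmetric version give $\langle b(x)-b(y),x-y\rangle\le C-\frac\alpha2|x-y|^2$. As in Hairer (2005), compare $X$ with the stationary Gaussian solution $Z$ for the drift $-x$:
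$$\frac d{dt}|X-Z|^2\le-\frac\alpha2|X-Z|^2+C(1+|Z|^2).$$
Integration from $-\infty$ gives the moment bounds. ∎

### 6.2 Part 1: the martingale term

Put $F(r)=\prod_i(h_i\vee r^H)^{-1}$. By (3),
$$\mathbf E[|g(X_t)|\mid\mathcal F_s]\le CF(t-s)\qquad\text{for }0\le t-s\le2\tau,$$
the case $t=s$ being trivial. Since $F$ is nonincreasing, $\int_{[s,s+\tau]}F(t-s)\nu(dt)\le V_\Delta(h)$ for every $s$ in the support of $\nu$.

Let $Y_j=\int_{I_j}g(X_t)\nu(dt)$. Following Kac's moment method, we expand $|Y_j|^k$, order the $k$ times and condition successively. The earliest time is at distance at least $\tau$ from $(j-1)\tau$, and $\nu(I_j)\le C$. Therefore
$$\mathbf E[|Y_j|^k\mid\mathcal F_{(j-1)\tau}]\le k!\,C^kV_\Delta(h)^{k-1}.$$
Summing the exponential series, we find that $\bar Y_j=Y_j-\mathbf E[Y_j\mid\mathcal F_{(j-1)\tau}]$ satisfies
$$\mathbf E[e^{\theta\bar Y_j}\mid\mathcal F_{(j-1)\tau}]\le e^{C\theta^2V_\Delta(h)}\qquad\text{for }|\theta|\le c/V_\Delta(h).$$
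Now $TS=\sum_j\bar Y_j$ has at most $CT$ terms, and $\bar Y_j$ is $\mathcal F_{(j+1)\tau}$-measurable. The last bound can thus be iterated over even $j$ and over odd $j$ separately. Chernoff's inequality then gives the claim for $S$.

### 6.3 Part 2: the long-memory term

It suffices to bound $\|G\|_p$ by $C\|g\|_{L^1}T^{-\beta_H/2}$ when $X$ is replaced by $X^a$, $b$ is mollified and $g\in C_c^\infty$. Indeed, the bound then passes to the limit by Gronwall's lemma, Lemma 2 and uniform approximation of $g$. In this subsection we write $X$ for $X^a$.

With $A_r=\nabla b(X_r)$, the Malliavin derivative of $X$ solves
$$D_qX_r=c_H(r-q)^{H-1/2}\sigma+\int_q^rA_zD_qX_z\,dz,\qquad -a<q<r.\tag{5}$$
Let $\vartheta(r)=(1+r)^{H-3/2}$ if $H\ne1/2$, and $\vartheta(r)=(1+r)^{-2}$ if $H=1/2$.

**Lemma 3.** $\|D_qG_t\|_p\le C\|g\|_{L^1}\,\vartheta(t-q)\mathbf 1_{q<t}$.

*Proof.* We use an integration by parts of Bismut type. Let $t\in I_j$, and put $s=(j-1)\tau$, $s'=s+\tau/4$, $s''=s+\tau/2$. Then $D_qG_t=\mathbf 1_{q<s}\mathbf E[D_qg(X_t)\mid\mathcal F_s]$. Fix $q\in(-a,s)$ and a unit vector $e$, and put $\rho_r=D_qX_r\,e$.

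*Step 1.* By (5) and Gronwall's lemma, $|\rho_{q+\tau/4}|\le C$. For $r\ge q+\tau/4$ we have $\rho'=A\rho+k$, where
$$k_r=c_H(H-\tfrac12)(r-q)^{H-3/2}\sigma e,\qquad |k_r|+|k_r'|\le C\vartheta(r-q).$$
By (4), $|\rho_r|\le C\mathcal E_{q+\tau/4,r}+\int_{q+\tau/4}^r\mathcal E_{z,r}|k_z|\,dz$. Lemma 2 at $r=s'$, followed by Gronwall's lemma on $[s',t]$, gives
$$\Big\|\sup_{[s',t]}(|\rho|+|\rho'|)\Big\|_p\le C\vartheta(t-q).\tag{6}$$

*Step 2.* Take a smooth function $\chi$ equal to 0 before $s'$ and to 1 after $s''$. On $[s,t]$ we have $(\chi\rho)'=A\chi\rho+\phi$, where $\phi=\chi k+\chi'\rho$. Define
$$w_r=\frac{\sigma^{-1}}{c_H\Gamma(H+\frac12)\Gamma(\frac32-H)}\int_s^r(r-z)^{1/2-H}\phi_z'\,dz .$$
The composition rule for fractional integrals gives $c_H\sigma\int_s^r(r-z)^{H-1/2}w_z\,dz=\int_s^r\phi$. By (5), the function $r\mapsto\int_s^rD_zX_r\,w_z\,dz$ then solves the same linear equation as $\chi\rho$. Its value at $t$ is therefore $\rho_t$.

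The process $w$ is adapted. The duality between $D$ and the Itô integral (Nualart, 2006, Section 1.3) yields
$$D_qG_t\,e=\mathbf E[g(X_t)\,I\mid\mathcal F_s],\qquad I=\int_s^tw_z\cdot dW_z .$$

*Step 3.* After $s''$, $\phi=k$ is deterministic, so the whole path of $w$ is $\mathcal F_{s''}$-measurable. Apply Lemma 1 on $[s'',t]$. We can write $I=I_0+I_1\cdot\xi$, where $I_0$ and $I_1=(t-s'')^{-1/2}\int_{s''}^tw$ are $\mathcal G$-measurable. By (3),
$$\mathbf E[|g(X_t)I|\mid\mathcal G]\le C\|g\|_{L^1}(|I_0|+|I_1|).$$
Moreover $\mathbf E[I_0^2+|I_1|^2\mid\mathcal F_s]=\mathbf E[\int_s^t|w|^2\mid\mathcal F_s]$ and $\sup|w|\le C\sup|\phi'|$. Jensen's inequality and (6) finish the proof. ∎

The Gaussian Poincaré inequality in $L^p$ (Pisier, 1986) states that $\|G\|_p\le C\sqrt p\,\big\|\,\|DG\|_{L^2}\big\|_p$ for centered $G$, with $C$ universal. With Minkowski's inequality and Lemma 3, it gives
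$$\|G\|_p^2\le\frac{Cp\|g\|_{L^1}^2}{T^2}\int_{-\infty}^T\Big(\int_{t>q}\vartheta(t-q)\,\nu(dt)\Big)^2dq .$$
Intervals of length one have bounded $\nu$-mass, so the inner integral is controlled as follows.

- If $H\le1/2$, it is bounded, and its integral in $q$ is at most $CT$.
- If $H>1/2$, it is at most $CT^{H-1/2}$ for $|q|\le T$, and at most $CT|q|^{H-3/2}$ for $q<-T$.

In both cases the outer integral is at most $CT^{2-\beta_H}$, as required.

If $R=0$, then $\mathcal E_{s,t}=e^{-\alpha(t-s)/2}$, and $C$ does not depend on $p$. The moment bounds for all $p$ give the Gaussian tail. Theorem 1 is proved. ∎

## 7 Proofs of statistical properties

### 7.1 Proof of Propositions 1 and 2

**Step 1.** We freeze the drift, as in Fournier and Printems (2010) and Romito (2018). For fractional noise, Anzeletti et al. (2025) obtained $L^1$-based Besov estimates in this way. A telescoping sum will give the exponent $1/H$ in the uniform norm.

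For $\delta\le\tau$, let $q_\delta$ be the density of
$$Y_\delta=X_{-\delta}+\delta b(X_{-\delta})+\sigma(B_0-B_{-\delta}).$$
The Gaussian vector $N_\delta=c_H\sigma\int_{-\delta}^0(-z)^{H-1/2}dW_z$ is independent of $\mathcal F_{-\delta}$. Its density $p_\delta$ satisfies
$$|\partial^\beta p_\delta(y)|\le C_\beta\delta^{-H(d+|\beta|)}(1+|y|/\delta^H)^{-d-1}.$$
In particular, all derivatives of $q_\tau$ are bounded.

Let $\delta\le\tau/2$. The vectors $P=Y_\delta-N_\delta$ and $P'=Y_{2\delta}-N_\delta$ are $\mathcal F_{-\delta}$-measurable, so
$$(q_\delta-q_{2\delta})(x)=\mathbf E[p_\delta(x-P)-p_\delta(x-P')].$$
By (1),
$$P-P'=\int_{-2\delta}^{-\delta}\big(b(X_r)+b(X_{-\delta})-2b(X_{-2\delta})\big)dr .$$
The variable
$$U=1+|X_{-2\delta}|+\delta^{-H}\Big(|N_\delta|+\sup_{-2\delta\le r\le0}|B_r-B_{-2\delta}|\Big)$$
has moments of all orders, bounded uniformly in $\delta$. Gronwall's lemma gives $|P-P'|\le C\delta^{1+H}U$, and shows that $P$ and $P'$ lie within $C\delta^HU$ of $X_{-2\delta}$. By the mean value theorem,
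$$|\partial^\beta(q_\delta-q_{2\delta})(x)|\le C_\beta\delta^{1-H|\beta|}\,\mathbf E[U^{d+2}g(X_{-2\delta})],\qquad g(y)=\frac{\delta^{-Hd}}{(1+|x-y|/\delta^H)^{d+1}}.$$

Apply Lemma 1 on $[-2\delta-\tau,-2\delta]$. Given $\mathcal G$, the increment $B_r-B_{-2\delta}$ is affine in $\xi$, with slope at most $(2\delta)^H$ by Cauchy–Schwarz. So $U=U(\xi)$ is $C$-Lipschitz in $\xi$. Thus $U\le CU(0)(1+|\xi|)$, and $U(0)\le U+C|\xi|$ has bounded moments. By (3), the last expectation is at most $C\|g\|_{L^1}\le C$.

Set $u_0=q_\tau$ and $u_j=q_{2^{-j}\tau}-q_{2^{1-j}\tau}$. The series $\sum u_j$ converges uniformly. Its sum is the density of $X_0$, since $Y_\delta\to X_0$. This proves Proposition 1.

**Step 2.** Let $\mathcal K_{i,r}$ denote convolution with $r^{-1}K(\cdot/r)$ in the $i$-th variable, for $r\le1$. Taylor's formula gives $\|\mathcal K_{i,r}f-f\|_\infty\le Cr^{s_i}$. Applied to each $u_j$, it also gives
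$$\|\mathcal K_{i,r}f-f\|_\infty\le C\sum_j2^{-j}\min\big(1,(r2^{jH})^{N+1}\big)\le Cr^{1/H},$$
because $H(N+1)>1$. So this norm is at most $Cr^{s_i^*}$.

The operators $\mathcal K_{i,r}$ commute and are uniformly bounded on $L^\infty$. Proposition 2 follows by changing one coordinate of the bandwidth at a time. Note that $h\vee h'$ and $h'$ differ only in coordinates where $h_i'<h_i$. ∎

### 7.2 Proof of Theorem 2

If $d<1/H$, then $V\asymp1$. Otherwise, for $h_1\le\dots\le h_d\le h_{d+1}:=1$,
$$V(h)\asymp\frac{h_m^{1/H-m}}{\prod_{i>m}h_i}\Big(1+\mathbf 1_{m=1/H}\log\frac{h_{m+1}}{h_m}\Big).\tag{7}$$
To see this, split the integral into three ranges and use $(m-1)H<1\le mH$.

- For $t^H\le h_m$, the integrand lies between $h_m^{-m}/\prod_{i>m}h_i$ and $t^{-(m-1)H}/\prod_{i\ge m}h_i$.
- For $h_m\le t^H\le h_{m+1}$, it equals $t^{-mH}/\prod_{i>m}h_i$.
- For $t^H>h_{m+1}$, it is at most $t^{-(m+1)H}/\prod_{i>m+1}h_i$.

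For $h_i=\varepsilon^{1/s_i^*}$ we obtain, in all cases,
$$V(h)\asymp\varepsilon^{-\omega}\big(\log(e/\varepsilon)\big)^\iota,\qquad\frac{\Delta}{T\,\Pi(h)}=\frac{\varepsilon^{-\omega_0}}n.\tag{8}$$
With the stated choice of $\varepsilon$, we have $V_\Delta(h)/T\le C\varepsilon^2$ and $E_h\le C\varepsilon$. Theorem 1 gives the result. ∎

### 7.3 Proof of Theorem 3

All drifts below are globally contractive, so we may translate and take $x_0=0$. Let $\mathbf P_b$ be the law of the stationary path on $[0,T]$.

We use the two-point bound (Tsybakov, 2009, Theorem 2.2). Suppose that $\mathrm{KL}(\mathbf P_{b_0}\|\mathbf P_{b_1})\le C$ and $|f_{b_1}(0)-f_{b_0}(0)|\ge2r$. Then, under one of the two laws, any estimator errs by at least $r$ with probability at least $e^{-C}/4$.

The stationary solution for the drift $-\kappa x$ is a centered Gaussian process with covariance $\varrho(t)\Theta$, where $\Theta=H\Gamma(2H)\kappa^{-2H}\sigma\sigma^\top$. Its correlation function satisfies
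$$1-\varrho(t)^2\asymp(|t|\wedge1)^{2H},\qquad|\varrho(t)|\le C(1+|t|)^{2H-2}.\tag{9}$$
These standard facts follow from the spectral density, which is proportional to $|z|^{1-2H}/(\kappa^2+z^2)$; see Cheridito, Kawaguchi and Maejima (2003). Let $f_0$ and $\gamma_t$ be the centered Gaussian densities with covariances $\Theta$ and $(1-\varrho(t)^2)\Theta$.

**Step 1: an entropy bound between stationary laws.** For a compactly supported path $\phi$, put $\|\phi\|_H^2=\int|\hat\phi(z)|^2|z|^{2H-1}dz$. For $H<1/2$, $H=1/2$ and $H>1/2$ respectively, this is a constant multiple of
$$\iint\frac{\phi_s\cdot\phi_t}{|t-s|^{2H}}\,ds\,dt,\qquad\int|\phi_t|^2dt,\qquad\iint\frac{|\phi_t-\phi_s|^2}{|t-s|^{2H}}\,ds\,dt.\tag{10}$$
Let $\chi_T$ be the piecewise linear function equal to 1 on $[1,T]$ and to 0 outside $[0,T+1]$.

**Lemma 4.** *Let $b_0,b_1\in\mathcal B$ with $b_0$ affine. Let $Z$ and $X$ be the corresponding stationary solutions, and let $\Psi=b_1-b_0$. Then*
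$$\mathrm{KL}(\mathbf P_{b_0}\|\mathbf P_{b_1})\le C+C\,\mathbf E\|\chi_T\Psi(Z)\|_H^2 .$$

*Proof.* Drive $X$ and $Z$ by the same noise. Let $\chi$ be smooth, equal to 0 before time $-1$ and to 1 after time 0. The process $Y=(1-\chi)X+\chi Z$ satisfies
$$dY=(b_1(Y)+\phi)\,dt+\sigma\,dB,\qquad\phi=\chi'(Z-X)+(1-\chi)\Psi(X)-\Psi(Y).$$
Up to time $T$, $\phi$ coincides with $\tilde\phi=\phi^0-\chi_T\Psi(Z)$, where $\phi^0=(1-\chi_T)\phi\mathbf 1_{[-1,1]}$. The paths of $\tilde\phi$ are Hölder of every order less than $H$. Lemma 2 and (1) give $\mathbf E|\phi^0_t-\phi^0_s|^2\le C(|t-s|\wedge1)^{2H}$, so $\mathbf E\|\phi^0\|_H^2\le C$ by (10).

Let $u=(c_H\Gamma(H+\frac12)\sigma)^{-1}I^{1/2-H}\tilde\phi$. Here $I^{1/2-H}$ is the left-sided Riemann–Liouville integral, or derivative if $H>1/2$. Then $u$ is adapted, vanishes before $-1$, and satisfies
$$c_H\sigma\int_{-1}^t(t-z)^{H-1/2}u_z\,dz=\int_{-1}^t\tilde\phi_z\,dz,\qquad\|u\|_{L^2}\le C\|\tilde\phi\|_H,$$
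the inequality by Plancherel's theorem.

Consequently, given $\mathcal F_{-1}$, the solution map that produces $X|_{[-1,T]}$ from $W$ produces $Y|_{[-1,T]}$ from $W+\int u$. For adapted $u$, the entropy of the law of $W+\int u$ relative to Wiener measure is at most $\frac12\mathbf E\int|u|^2$. This is Föllmer's bound, see Lehec (2013). Apply it conditionally on $\mathcal F_{-1}$. Since $Y=Z$ on $[0,T]$, the data processing inequality concludes the proof. ∎

**Step 2: the term $T^{-\beta_H/2}$.** If $H\ge1/2$, take $b_0(x)=-\kappa x+L_0e_1/2$ and $\Psi=T^{H-1}e_1$. The two densities are translates of $f_0$, and their values at 0 differ by at least $cT^{H-1}$. By (10), $\|\chi_T\|_H^2\le CT^{2-2H}$, so the entropy is bounded.

If $H<1/2$, take $b_0(x)=-\kappa x$ and $\Psi(x)=-T^{-1/2}x$. Since $f_0(0)$ is proportional to $\kappa^{Hd}$, the values at 0 differ by at least $cT^{-1/2}$. The entropy is at most $C+C\int_0^\infty|\varrho(t)|t^{-2H}dt$, which is finite.

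In both cases the drifts belong to $\mathcal B(\mathbf s,\mathbf L)$ for large $T$. This proves the theorem when $d<m$.

**Step 3: a local perturbation.** Assume now that $d\ge m$. Put
$$\varepsilon=((\log T)^\iota/T)^{1/(2+\omega)},\qquad h_i=\varepsilon^{1/s_i^*},\qquad h_{d+1}=1.$$
By (8), $V(h)\asymp T\varepsilon^2$.

If $\iota=0$, let $J=1$. If $\iota=1$, let $J=1+\lfloor\log_2(h_{m+1}/h_m)\rfloor$, which tends to infinity. We superpose $J$ scales, in order to capture the logarithm that Amorino and Gloter (2021) found for $H=1/2$. For $0\le j<J$ and a small constant $\delta>0$, set
$$r_j=2^jh_m,\qquad h^j=(r_j,\dots,r_j,h_{m+1},\dots,h_d),\qquad a_j=\frac{\delta\varepsilon}J\,r_j^{1-1/H}.$$
Constants below do not depend on $\delta$. From $\varepsilon\le r_0^{1/H}$ and (7),
$$a_0\le\frac{\delta r_0}J,\qquad\Pi(h^j)V(h^j)\le CJr_j^{1/H},\qquad\Pi(h^j)r_j^{-1/H}\le\frac{CJ}{T\varepsilon^2}.\tag{11}$$

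Fix an even, nonnegative $\varphi_0\in C_c^\infty((-1,1)^d)$ with $\varphi_0(0)>0$, and let $\varphi(x)=x_1\varphi_0(x)$. With coordinatewise division, define
$$\psi_j(x)=a_j\varphi(x/h^j),\qquad\psi=\sum_j\psi_j,\qquad v=\Theta e_1,$$
$$b_0(x)=-\kappa x,\qquad b_1=b_0+\psi v .$$
The $a_j$ decrease geometrically, so $\|\partial^\beta\psi\|_\infty\le C_\beta a_0(h^0)^{-\beta}$. In particular $\psi$ is $C\delta$-Lipschitz, and $b_1\in\mathcal B$ for small $\delta$.

Let $Z$ and $X$ be the stationary solutions for $b_0$ and $b_1$, driven by the same noise, and write $f_1=f_{b_1}$.

**Step 4: the entropy is bounded.** We claim that
$$\mathbf E\|\chi_T\psi(Z)\|_H^2\le CT\sum_{j\le k}a_ja_k\Pi(h^j)\,r_k^{1/H-2}.\tag{12}$$
By (11), the right side is at most $C\delta^2J^{-1}\sum_{j\le k}r_j/r_k\le C$, so Lemma 4 will give the required bound.

For $H=1/2$, (12) follows from $\mathbf E|\psi_j(Z_0)\psi_k(Z_0)|\le Ca_ja_k\Pi(h^j)$.

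For $H<1/2$, we use $\mathbf E[\psi_k(Z_{\pm t})\mid Z_0=z]=(\psi_k*\gamma_t)(\varrho(t)z)$. For $0<t\le1$, its modulus is at most $Ca_k\min(1,r_k/t^H)^m$. For $t\ge1$, the function $\psi_k*\gamma_t$ is odd and has gradient at most $Ca_kr_k^m$. The modulus is then at most $Ca_kr_k^m|\varrho(t)|$ for $z\in Q_{h^j}$. Since $2H<1<(m+2)H$, these bounds and (9) give
$$\int_{\mathbb R}|\mathbf E\psi_j(Z_0)\psi_k(Z_t)|\,|t|^{-2H}dt\le Ca_j\Pi(h^j)\,a_kr_k^{1/H-2}.$$
Now (12) follows from (10).

For $H>1/2$ we have $J=1$. For $z\in Q_{h^0}$, $\mathbf E[|Z_t-Z_0|^2\mid Z_0=z]\le C|t|^{2H}$. Also $\psi(Z_t)-\psi(Z_s)$ vanishes unless one of the two points lies in $Q_{h^0}$. Hence
$$\mathbf E|\chi_T(t)\psi(Z_t)-\chi_T(s)\psi(Z_s)|^2\le Ca_0^2\,\Pi(h^0)\min\big(1,|t-s|^{2H}/r_0^2\big).$$
The left side vanishes unless $s$ or $t$ lies in $[0,T+1]$. Integration against $|t-s|^{-2H}$ gives (12).

**Step 5: a formula for $f_1$.** Subtracting the two equations gives $X_t=Z_t+\eta_tv$, where $\eta_t=\int_{-\infty}^te^{-\kappa(t-r)}\psi(X_r)\,dr$.

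The process $\tilde Z_t=Z_t-\varrho(t)Z_0$ is independent of $Z_0$, and $\tilde Z_t$ has density $\gamma_t$. Put $Z^x_t=\tilde Z_t+\varrho(t)x$. For $x\in\mathbb R^d$, consider the following equation in $C_b((-\infty,0])$:
$$\eta_t(x)=\int_{-\infty}^te^{-\kappa(t-r)}\psi\big(Z_r^x+\theta_r(x)v\big)\,dr,\qquad\theta_r(x)=\eta_r(x)-\varrho(r)\eta_0(x).\tag{13}$$
For small $\delta$, the right side is a contraction of ratio at most $1/2$. So (13) has a unique solution. It depends only on $(\tilde Z,x)$, and it is smooth in $x$ by the implicit function theorem. Moreover, almost surely,
$$\sup_{t,x}|\partial^\beta\eta_t(x)|\le C_\beta a_0(h^0)^{-\beta}.\tag{14}$$

To check (14), rewrite (13) for $\eta/a_0$ as a function of $x/h^0$. Then $\psi$ is replaced by $\psi(h^0\,\cdot)/a_0$, whose derivatives of each order are uniformly bounded. The vector $v$ is replaced by $a_0v/h^0$, which has norm at most $C\delta$. After differentiation, the derivative of highest order appears on the right through an operator of norm at most $1/2$. The other terms are bounded by induction.

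Write $\zeta(x)=\eta_0(x)$. Since $X_r=Z_r^{X_0}+(\eta_r-\varrho(r)\eta_0)v$, the process $\eta$ solves (13) with $x=X_0$. Hence
$$Z_0=X_0-\zeta(X_0)v .$$
By (14), $|\nabla\zeta|\le C\delta$. Thus $x\mapsto x-\zeta(x)v$ is a diffeomorphism, independent of $Z_0$, with Jacobian $1-\partial_v\zeta$. Changing variables conditionally on $\tilde Z$, we obtain
$$f_1(x)=\mathbf E\big[f_0(x-\zeta(x) v)(1-\partial_v\zeta(x))\big]=f_0(x)-\partial_v\,\mathbf E\int_0^{\zeta(x)}f_0(x-uv)\,du.\tag{15}$$

**Step 6: linearization.** For a possibly random smooth function $F$, write $F=\mathcal O(A)$ if
$$\sup_x\mathbf E|\partial^\beta F(x)|\le C_\beta A\,(h^0)^{-\beta}\qquad\text{for every }\beta .$$
In that case $\partial_vF=\mathcal O(A/r_0)$ and $f_0F=\mathcal O(A)$.

By (9) and (11), uniformly in $x$,
$$\int_{-\infty}^0e^{\kappa r}\,\mathbf P(Z_r^x\in2Q_{h^j})\,dr\le C\,\Pi(h^j)V(h^j)\le CJr_j^{1/H}.\tag{16}$$
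Decompose $\zeta=\zeta_{\rm lin}+\zeta_{\rm rem}$, where
$$\zeta_{\rm lin}=\int_{-\infty}^0e^{\kappa r}\psi(Z_r^x)\,dr,\qquad\zeta_{\rm rem}=\sum_j\int_{-\infty}^0e^{\kappa r}\theta_r\int_0^1(\partial_v\psi_j)(Z_r^x+u\theta_rv)\,du\,dr .$$
For small $\delta$ we have $|\theta_rv|\le r_0$. So the terms involving $\psi_j$, and all their derivatives, vanish unless $Z_r^x\in2Q_{h^j}$. The chain rule, (14) and (16) give
$$\zeta_{\rm lin}=\mathcal O\Big(\sum_ja_jJr_j^{1/H}\Big)=\mathcal O(\delta\varepsilon),\qquad\zeta_{\rm rem}=\mathcal O\Big(a_0\sum_j\frac{a_j}{r_j}Jr_j^{1/H}\Big)=\mathcal O(\delta^2\varepsilon r_0).$$
Here we used $\sum_jr_j\le2$ and $a_0J\le\delta r_0$.

The integral in (15) equals $f_0\zeta+\zeta^2F(x,\zeta)$, for a fixed function $F$ with bounded derivatives of all orders. In each derivative of the last term, bound one of the two factors coming from $\zeta^2$ in mean, and all other factors by (14). This shows that the term is $\mathcal O(a_0\delta\varepsilon)$, hence $\mathcal O(\delta^2\varepsilon r_0)$. Therefore
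$$f_1-f_0=-\partial_v(f_0w)+\mathcal O(\delta^2\varepsilon),\qquad w(x)=\mathbf E\zeta_{\rm lin}(x)=\int_0^\infty e^{-\kappa t}(\psi*\gamma_t)(\varrho(t)x)\,dt.\tag{17}$$

**Step 7: smoothness of $f_1$.** In $\partial^\beta\partial_vw$, put $\partial^\beta$ on $\psi$ and $\partial_v$ on $\gamma_t$. With $\bar t=t\wedge1$, this gives
$$\partial_vw=\mathcal O\Big(\sum_ja_j\int_0^\infty e^{-\kappa t}\,\bar t^{-H}\min(1,r_j/\bar t^H)^m\,dt\Big)=\mathcal O\Big(\sum_ja_jr_j^{1/H-1}\Big)=\mathcal O(\delta\varepsilon),$$
because $H<1<(m+1)H$. By (17), $f_1-f_0=\mathcal O(\delta\varepsilon)$.

Since $h^0_i\ge h_i$ and $\varepsilon\le h_i^{s_i}$, we get $\|\partial_i^k(f_1-f_0)\|_\infty\le C_k\delta h_i^{s_i-k}$ for all $k$. For $k\le l_i$ this is at most $C\delta$. Using $k=l_i$ and $k=l_i+1$, the increment of $\partial_i^{l_i}(f_1-f_0)$ along $te_i$ is at most
$$C\delta h_i^{s_i-l_i}\min(1,|t|/h_i)\le C\delta|t|^{s_i-l_i}.$$
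So $f_1\in\Sigma_d(\mathbf s,\mathbf L)$ for small $\delta$.

**Step 8: separation.** The choice $v=\Theta e_1$ gives $\partial_v\gamma_t(y)=-y_1\gamma_t(y)/(1-\varrho(t)^2)$. Hence
$$\partial_vw(0)=\sum_j\int_0^\infty\frac{e^{-\kappa t}\varrho(t)}{1-\varrho(t)^2}\int y_1\psi_j(y)\gamma_t(y)\,dy\,dt,$$
and $y_1\psi_j(y)\ge0$. Fix $t_*\in(0,1]$ such that $\varrho\ge1/2$ on $[0,t_*]$. On that interval the integrand is nonnegative.

For $t\in[\frac12t_*r_j^{1/H},t_*r_j^{1/H}]$ we have $1-\varrho(t)^2\asymp r_j^2$, and the inner integral is at least $ca_jr_j$. So $[0,t_*]$ contributes at least $c\sum_ja_jr_j^{1/H-1}=c\delta\varepsilon$.

The contribution of $t>t_*$ has modulus at most
$$C\sum_ja_jr_j^{m+1}\le C\delta\varepsilon\,r_{J-1}^2/J=o(\delta\varepsilon),$$
since either $J\to\infty$, or $J=1$ and $r_0\to0$.

As $\nabla f_0(0)=0$, (17) gives $f_0(0)-f_1(0)\ge c\delta\varepsilon-C\delta^2\varepsilon$ for large $T$. Fix $\delta$ small enough. By Steps 4 and 7, the two-point bound applies and gives the rate $\varepsilon$. Together with Step 2, this proves Theorem 3. ∎

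### 7.4 Proof of Theorem 4

**Step 1.** Let $\Xi=\max_{h\in\mathcal H}(|\hat f_h-\mathbf E\hat f_h|-M(h))_+$. The grid is stable under $\vee$, and $M$ is nonincreasing in each coordinate. Hence $A(h)\le E_h+2\Xi$. Inserting $\hat f_{h\vee\hat h}$ and using the definition of $\hat h$, we obtain, for every $h\in\mathcal H$,
$$|\hat f-f(x_0)|\le A(h)+2M(\hat h)+A(\hat h)+2M(h)+|\hat f_h-f(x_0)|\le3E_h+5M(h)+5\Xi .$$

**Step 2.** Write $\hat f_h-\mathbf E\hat f_h=S_h+G_h$ as in Theorem 1. On $\mathcal H$ we have $V_\Delta\le CT^d$, so $\|S_h\|_{2p}\le CT^d$. For $\mathfrak K_0$ large enough,
$$\mathbf P(|S_h|>M(h))\le4T^{-2p(d+1)}.$$
By Cauchy–Schwarz, $\|(|S_h|-M(h))_+\|_p\le C/T$. It follows that
$$\|\Xi\|_p\le C|\mathcal H|^{1/p}\big(T^{-1}+T^{-\beta_H/2}\big).$$
Since $|\mathcal H|\le(1+\log T)^d$, this proves the oracle inequality.

**Step 3.** Let $\varepsilon$ be the larger of the last two terms in the announced rate. For large $T$ we have $T^{-1/2}\le\varepsilon\le1$. So $\mathcal H$ contains a point $h$ with $\varepsilon^{1/s_i^*}\le h_i\le e\,\varepsilon^{1/s_i^*}$ for all $i$. Proposition 2 and (8) give $E_h+M(h)\le C\varepsilon$. ∎
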